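\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Om}{\Omega}
\newcommand{\K}{\mathbb{K}}
\newcommand{\kadm}{\mathbb{A}}
\newcommand{\grad}{\ddot{\mathcal{G}}_\delta}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ih}{\hat{\imath}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

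\title{Sharp localization rates for optimal control in the coefficients\\ of nonlocal nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the error made when compliance minimization for the \(p\)-Laplacian, \(1<p<\infty\), is replaced by its nonlocal analogue with horizon \(\delta\). The domain is Lipschitz and the radial kernel is arbitrary. If bond conductivities are arithmetic means of pointwise ones, the optimal values differ by \(O(\delta)\) for every source in the natural Lebesgue space. For any other smooth concave mean the same holds for square integrable sources, provided that the source is nonnegative or the boundary is \(C^2\); without this proviso we lose at most a logarithm. For general sources we obtain \(O(\delta^{2/3})\). The order \(\delta\) cannot be improved. The estimates imply \(\Gamma\)-convergence and give a rate for the optimal states in the energy norm.
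\end{abstract}

\section{Introduction}

In 1970 C\'ea and Malanowski~\cite{CM} asked how a fixed budget of conductivity should be spread over a heated body in order to keep its weighted mean temperature low. Their question became a model problem of topology optimization, and we consider its \(p\)-Laplace version. Let \(\Om\subset\Rn\), \(n\ge2\), be a bounded Lipschitz domain, let \(1<p<\infty\), \(p^{-1}+q^{-1}=1\), \(f\in L^q(\Om)\), and \(\ell(u)=\int_\Om fu\). For \(0<a<b\) and \(V>a|\Om|\) put
\[
\K=\{\kappa\in L^\infty(\Om): a\le\kappa\le b\},\qquad
\kadm=\Big\{\kappa\in\K:\int_\Om\kappa\le V\Big\}.
\]
The compliance of a design \(\kappa\) and the optimal value are
\[
\ih_\loc(\kappa)=\max_{u\in W^{1,p}_0(\Om)}\Big\{\ell(u)-\frac1p\int_\Om\kappa|\nabla u|^p\Big\},\qquad
d_\loc(g)=\min_{\kappa\in\kadm}\Big\{\ih_\loc(\kappa)+\int_\Om g\kappa\Big\}.
\]
Here \(g\) is a Lipschitz function on \(\overline\Om\), and \(g=0\) is the classical problem. The maximizer \(u\) is called the \emph{state} of \(\kappa\).

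\subsection{Dual formulation of the design problem}

If \(u\) is the state of \(\kappa\) and \(\sigma=\kappa|\nabla u|^{p-2}\nabla u\), then \(-\Div\sigma=f\), and the compliance equals the complementary energy:
\begin{equation}\label{eq:compl}
\ih_\loc(\kappa)=\frac1q\int_\Om\kappa^{1-q}|\sigma|^q.
\end{equation}
We also use duality in the design variable. Up to signs, \(g\mapsto d_\loc(g)\) is the convex conjugate of the compliance on \(\kadm\). An error estimate for \(d_\loc(g)\), valid for all Lipschitz \(g\), is therefore a quantitative form of \(\Gamma\)-convergence.

\subsection{Nonlocal diffusion and averaging rules}

Let \(\omega_\delta\ge0\) be a radial kernel supported in \(B(0,\delta)\) and normalized by
\[
\int_{\Rn}|z|^p\omega_\delta^p(z)\dd z=K_{p,n}^{-1},\qquad K_{p,n}=|\Sn|^{-1}\int_{\Sn}|s_1|^p\dd s.
\]
Temperatures are extended outside \(\Om\) by zero, and conductivities by a fixed constant \(\kappa_0\in[a,b]\). With \(\grad v(x,x')=[v(x)-v(x')]\omega_\delta(x-x')\) and \(\ddot\kappa(x,x')=m(\kappa(x),\kappa(x'))\), we define
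\[
\ih_\delta(\kappa)=\max_{v\in L^p(\Om)}\Big\{\ell(v)-\frac1p\iint\ddot\kappa\,|\grad v|^p\Big\},\qquad
d_\delta(g)=\min_{\kappa\in\kadm}\Big\{\ih_\delta(\kappa)+\int_\Om g\kappa\Big\}.
\]
By~\cite[Theorem~2.3 and Proposition~2.10]{SE}, \(\ih_\delta(\kappa)\) is also the minimum of \(\frac1q\iint\ddot\kappa^{1-q}|\ddot\sigma|^q\) over the two-point fluxes that satisfy \(-\iint\ddot\sigma\,\grad v=\ell(v)\) for all \(v\) of finite energy.

The \emph{averaging rule} \(m:[a,b]^2\to[a,b]\) is assumed to be \(C^2\), symmetric and concave, with \(m(y,y)=y\). Consequently
\begin{equation}\label{eq:mean}
0\le \tfrac12(y+y')-m(y,y')\le C_m|y-y'|^2,
\end{equation}
where \(C_m=0\) for the arithmetic mean. All power means with exponent at most one are allowed.

Convergence as \(\delta\searrow0\) has been studied for the arithmetic mean in~\cite{AM,AMR}, and for the geometric and harmonic means with \(p=2\) in~\cite{EB1,EB2}. Schytt and Evgrafov~\cite[Theorem~4.9]{SE} proved \(\Gamma\)-convergence for all \(p\) and the power mean with exponent \(1-q\); this is the result we sharpen. More recently, asymptotic compatibility and strong convergence of states for linear design problems were obtained in~\cite{MSS}, and freely chosen bond conductivities were treated in~\cite{Ev}. These results are qualitative. Rates are available for linear state equations with given coefficients, see for example~\cite{BdT,HST}, but we know of none for the design problem.

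\subsection{The contribution of this work}

We prove in Theorem~\ref{thm:main} that
\[
-C\delta\le d_\delta(g)-d_\loc(g)\le C\varepsilon(\delta),
\]
where \(\varepsilon(\delta)\) may be taken from any applicable line of the following table:
\begin{equation}\label{eq:table}
\begin{array}{lll}
\text{(A)}& m\text{ is the arithmetic mean}&\varepsilon(\delta)=\delta,\\
\text{(B)}& g=0,\ f\in L^2(\Om),\text{ and either }f\ge0\text{ or }\partial\Om\in C^2\quad&\varepsilon(\delta)=\delta,\\
\text{(C)}& g=0,\ f\in L^2(\Om)&\varepsilon(\delta)=\delta|\log\delta|,\\
\text{(D)}&\text{no further assumption}&\varepsilon(\delta)=\delta^{2/3}.
\end{array}
\end{equation}
For \(p\le2\) the condition \(f\in L^2(\Om)\) is automatic. Nothing is assumed about the regularity of optimal designs, and the constants do not depend on the kernel. The order \(\delta\) is optimal (Proposition~\ref{prop:sharp}).

We do not know whether the order \(\delta\) holds for every averaging rule without the assumptions in (B), and we do not claim that (C) or (D) is sharp. We treat the model admissible set \(\kadm\) of~\cite{SE}, whereas the qualitative theorem there allows any convex weakly\(^*\) compact set.

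The proof has two new ingredients. The first is an exact representation of the linearized nonlocal \(p\)-energy through a probability kernel that depends on the direction of the gradient. It makes the localization error \emph{quadratic} in the oscillation of the gradient, so that the half derivative available on Lipschitz domains suffices. It may be viewed as an exact counterpart of the consistency analysis in~\cite[Section~5]{SE}. The second is the construction of nearly optimal designs that vary slowly on the scale \(\delta\).

Several ideas are borrowed. The half derivative comes from Savar\'e's method~\cite{Sav}, and comparison of nonlocal and local energies by convolution appears in~\cite{Pon}. The second order identity of Section~\ref{sec:slow} is classical, see~\cite{Gri,CiMa}; for the regularity of local optimal designs see~\cite{CCV}. Weighting second derivatives by the solution itself is familiar from~\cite{LN}. The analogy with the regularization of transport paths in~\cite{BM} suggested that the gradient penalty used below should cost only \(O(\delta)\).

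\subsection{Outline}

Section~\ref{sec:kernel} introduces the directional kernels. Section~\ref{sec:control} treats penalized local design problems. Section~\ref{sec:loc} contains the two comparison estimates, the main theorem, and its sharpness. The construction needed for (B) and (C) is deferred to Section~\ref{sec:slow}.

\section{Directional averages and the nonlocal \(p\)-energy}\label{sec:kernel}

Constants \(C,c>0\) may depend on \(\Om,p,a,b,V,m\), on bounds for \(\|f\|_{L^q}\) and for the Lipschitz norms of \(g\) and of the function \(\lambda\) introduced below, and on a bound for \(\|f\|_{L^2}\) in cases (B) and (C). The horizon is always sufficiently small in terms of these data. We write \(\varrho(x)=\dist(x,\Rn\setminus\Om)\) and \(S_r=\{x\in\Rn:\dist(x,\partial\Om)<r\}\). Since \(\Om\) is Lipschitz, for small \(r\) we have \(|S_r|\le Cr\) and the Friedrichs inequality
\begin{equation}\label{eq:fried}
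\|\phi\|_{L^p(S_r)}\le Cr\|\nabla\phi\|_{L^p(S_{Cr})}
\quad\text{if }\phi\in W^{1,p}(\Rn)\text{ vanishes outside }\Om\cup S_r.
\end{equation}

For vectors or scalars let \(A(\xi)=|\xi|^{p-2}\xi\), \(W(\xi)=|\xi|^{(p-2)/2}\xi\), and
\[
\beta(\xi',\xi)=\tfrac1p|\xi'|^p-A(\xi)\cdot\xi'+\tfrac1q|\xi|^p\ge0,\qquad
\varphi_\alpha(y)=\int_0^y(\alpha+s)^{p-2}s\dd s.
\]
The functions \(\varphi_\alpha\), \(\alpha\ge0\), are convex. We use the following standard inequalities, in which \(y\ge0\), \(\epsilon>0\), and the constants depend only on \(p\) and \(\epsilon\); see~\cite{DE}:
\begin{gather}
\beta(\xi',\xi)\simeq|W(\xi')-W(\xi)|^2\simeq\varphi_{|\xi|}(|\xi'-\xi|),\label{eq:equiv}\\
|A(\xi')-A(\xi)|\,y\le\epsilon\varphi_{|\xi|}(y)+C_\epsilon\beta(\xi',\xi),\label{eq:young}\\
\varphi_\alpha(2y)\le C\varphi_\alpha(y),\qquad y^p\le C(\varphi_\alpha(y)+\alpha^p).\label{eq:doubling}
\end{gather}
By~\eqref{eq:equiv}, \(\beta\) is symmetric and satisfies the triangle inequality up to constant factors, and \(|\xi'|^p\le C(\beta(\xi',\xi)+|\xi|^p)\).

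Let \(\mathrm d\nu=c_*\dd s\) on \(\Sn\), where \(c_*=(K_{p,n}|\Sn|)^{-1}\). Then \(\int|\xi\cdot s|^p\dd\nu=|\xi|^p\). Differentiation in \(\xi\) gives \(\int A(\xi\cdot s)s\dd\nu=A(\xi)\), and hence
\begin{equation}\label{eq:betaavg}
\int\beta(\xi'\cdot s,\xi\cdot s)\dd\nu=\beta(\xi',\xi).
\end{equation}
Put \(D_rv(x,s)=[v(x+rs)-v(x)]/r\) and
\[
E_r(\kappa;v)=\frac1p\int_{\Rn}\int_{\Sn}m(\kappa(x),\kappa(x+rs))|D_rv(x,s)|^p\dd\nu\dd x.
\]
In polar coordinates,
\begin{equation}\label{eq:polar}
\frac1p\iint\ddot\kappa|\grad v|^p=\int_0^\delta E_r(\kappa;v)\dd\mu(r)
\end{equation}
for a probability measure \(\mu\). It therefore suffices to estimate \(E_r\) for each \(r\le\delta\). Telescoping along lines gives \(\|v\|_{L^p}\le(\diam\Om+r)\|D_rv(\cdot,s)\|_{L^p}\) for \(v\in L^p(\Om)\), so \(0\le\ih_\delta\le C\).

\begin{proposition}[Directional kernels]\label{prop:eta}
For \(e\in\Sn\) let
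\[
\eta_e(y)=c_*\big(1-|y|^2+(y\cdot e)^2\big)^{(p-2)/2}\mathbf 1_{\{|y|<1\}},\qquad \eta_e^r(y)=r^{-n}\eta_e(y/r).
\]
\begin{enumerate}
\item \(\eta_e\) is an even probability density of bounded variation, and \(\|\eta_e-\eta_{e'}\|_{L^1}\le C|e-e'|\).
\item If \(\xi=|\xi|e\) and \(v\in L^p_\loc(\Rn)\), then for almost all \(x\)
\begin{equation}\label{eq:exact}
\int A(\xi\cdot s)D_rv(x,s)\dd\nu=A(\xi)\cdot\nabla(\eta_e^r*v)(x).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
On the chord of the unit ball that is parallel to \(e\) and ends at \(s\in\Sn\), the function \(\eta_e\) is constant and equals \(c_*|e\cdot s|^{p-2}\). Integrating along these chords, we obtain for smooth \(v\)
\[
\int\eta_e\,e\cdot\nabla v\dd y=\int A(e\cdot s)v(s)\dd\nu.
\]
The choice \(v(y)=e\cdot y\) gives \(\int\eta_e=1\). Since \(\int A(e\cdot s)\dd\nu=0\), scaling and translation give~\eqref{eq:exact} for smooth \(v\).

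Writing \(y'\) for the component of \(y\) orthogonal to \(e\), we have
\[
\int_{|y|<1}|\nabla\eta_e|\le C\int_{|y'|<1}(1-|y'|^2)^{(p-3)/2}\dd y'<\infty,
\]
because \(p>1\). Thus \(\eta_e\in W^{1,1}(B(0,1))\), and its zero extension has bounded variation. This extends~\eqref{eq:exact} to all \(v\) by approximation. It also gives the Lipschitz bound, since \(\eta_{e'}\) is obtained from \(\eta_e\) by a rotation through an angle at most \(C|e-e'|\).
\end{proof}

We call \(u\in W^{1,p}_0(\Om)\) \emph{regular} if \(\|\nabla u\|_{L^p}\le C\) and, for all \(h\in\Rn\) and \(r>0\),
\begin{equation}\label{eq:regular}
\int_{\Rn}|W(\nabla u(x+h))-W(\nabla u(x))|^2\dd x\le C|h|,\qquad\int_{S_r}|\nabla u|^p\le Cr.
\end{equation}
Given such a \(u\) and \(r\le\delta\), tile \(\Rn\) by cubes \(Q\) of side \(r\). Write \(Q\sim Q'\) if their closures meet. Let \(Q^*\) be the concentric cube of side \(N_0r\), where \(N_0=N_0(n)\) is large enough for Lemma~\ref{lem:poincare}. Define \(\xi_Q=|\xi_Q|e_Q\) by requiring \(W(\xi_Q)\) to be the mean of \(W(\nabla u)\) over \(Q^*\); the unit vector \(e_Q\) is arbitrary if \(\xi_Q=0\). Put
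\[
\eta_Q=\eta^r_{e_Q},\qquad \Delta_{QQ'}=\|\eta_Q-\eta_{Q'}\|_{L^1}\le2,\qquad o_Q=\int_{Q^*}\beta(\nabla u,\xi_Q).
\]
Jensen's inequality, \eqref{eq:equiv} and~\eqref{eq:regular} give
\begin{equation}\label{eq:osc}
r^n|\xi_Q|^p\le\int_{Q^*}|\nabla u|^p,\qquad\sum_Qo_Q\le Cr,\qquad r^n\beta(\xi_{Q'},\xi_Q)\le C(o_Q+o_{Q'})\ \text{ if }Q\sim Q'.
\end{equation}
Since \(\alpha|e-e'|\le2|\alpha e-\alpha'e'|\) for unit vectors \(e,e'\) and \(\alpha,\alpha'\ge0\), we also have
\begin{equation}\label{eq:turn}
\Delta_{QQ'}^2|\xi_Q|^p\le C\beta(\xi_{Q'},\xi_Q),\qquad
\Delta_{QQ'}|\xi_Q|^{p-1}\le C|A(\xi_{Q'})-A(\xi_Q)|.
\end{equation}

\begin{lemma}\label{lem:poincare}
Let \(v\in L^p(\Rn)\), \(v_Q(x)=v(x)-\xi_Q\cdot x\), and \(\cB_Q=\int_{Q^*}\int\beta(D_rv,\xi_Q\cdot s)\dd\nu\dd x\). If \(\pi\) is a scalar or vector measure on \(\overline{B(0,r)}\) with zero mass and total variation at most one, then
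\[
\int_{2Q}\varphi_{|\xi_Q|}(|\pi*v_Q|/r)\le C\cB_Q.
\]
\end{lemma}
\begin{proof}
Write \(\varphi=\varphi_{|\xi_Q|}\). Subtract from \(v_Q\) its mean over \(4Q\) and apply Jensen's inequality twice. This bounds the left hand side by
\begin{equation}\label{eq:shift}
C\int_{|h|\le4\sqrt n}\int_{4Q}\varphi\big(|v_Q(x+rh)-v_Q(x)|/r\big)\dd x\dd h.
\end{equation}
Let \(s_1,s_2,\dots\) be independent and uniformly distributed on \(\Sigma=\{s\in\Sn:|s\cdot e_Q|>1/2\}\). The map \((s_1,s_2)\mapsto s_1+s_2\) is a submersion wherever \(s_1\ne\pm s_2\). So the law of \(s_1+s_2\) dominates a positive multiple of Lebesgue measure on some ball and, since \(\Sigma=-\Sigma\), on its reflection. Taking convolution powers, we find \(J=J(n)\) such that the law of \(s_1+\dots+s_J\) dominates a positive multiple of Lebesgue measure on \(\{|h|\le4\sqrt n\}\).

Take \(N_0\ge2J+4\). Telescoping along the \(J\) steps and using~\eqref{eq:doubling}, we bound~\eqref{eq:shift} by \(C\int_{Q^*}\int_\Sigma\varphi(|D_rv-\xi_Q\cdot s|)\dd\nu\dd x\). On \(\Sigma\) we have \(|\xi_Q\cdot s|\simeq|\xi_Q|\), so~\eqref{eq:equiv} finishes the proof.
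\end{proof}

\section{Control in the coefficients with a penalty}\label{sec:control}

For a Lipschitz function \(\lambda\) on \(\overline\Om\) and \(\bullet\in\{\loc,\delta\}\) let
\[
\Phi_\bullet(\lambda)=\min_{\kappa\in\K}\Big\{\ih_\bullet(\kappa)+\int_\Om\lambda\kappa\Big\}.
\]
Because \(m\) is concave, \(\ih_\bullet\) is a supremum of convex, weakly\(^*\) lower semicontinuous functions of \(\kappa\). Hence the minima are attained and Lagrangian duality applies:
\begin{equation}\label{eq:lagr}
d_\bullet(g)=\max_{0\le s\le\Lambda}\{\Phi_\bullet(g+s)-sV\}.
\end{equation}
The bound \(\Lambda\ge1\) can be chosen independently of \(\delta\). Indeed, the expression in braces is at least \(-C\) for \(s=0\), and it is at most \(C-s(V-a|\Om|)\), as one sees by taking \(\kappa\equiv a\).

To measure how fast a design varies, we use
\begin{align*}
\osc_\delta(\kappa)&=\sup_{|h|\le\delta}\int_{\{\varrho>\delta\}}|\kappa(x+h)-\kappa(x)|^2\dd x,\\
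P_\delta(\kappa)&=\frac12\min_{k\in a+W^{1,2}(\Rn)}\int_{\Rn}(\kappa-k)^2+\delta^2|\nabla k|^2 .
\end{align*}
In this section and in Section~\ref{sec:slow}, designs are extended by \(a\) rather than by \(\kappa_0\). The minimizer \(k\) solves \(k-\delta^2\Delta k=\kappa\) and takes values in \([a,b]\). The functional \(P_\delta\) is convex, is bounded on \(\K\) uniformly in \(\delta\), and has the \(L^2\)-gradient \(\kappa-k\). The triangle inequality gives \(\osc_\delta\le CP_\delta\).

Let \(R(\kappa)\) be either \(\gamma P_\delta(\kappa)\) or \(\gamma\int_\Om(\kappa-a)^2\), with \(0\le\gamma\le C\). The convex--concave function
\[
\cL(\kappa,u)=\ell(u)-\frac1p\int_\Om\kappa|\nabla u|^p+\int_\Om\lambda\kappa+R(\kappa)
\]
has a saddle point \((\kappa,u)\in\K\times W^{1,p}_0(\Om)\), see~\cite[Chapter~VI]{ET}. Here \(\kappa\) minimizes \(\ih_\loc(\kappa)+\int\lambda\kappa+R(\kappa)\), and \(u\) is its state. We denote the saddle value by \(\Phi^R(\lambda)\).

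\begin{proposition}\label{prop:savare}
The state \(u\) of a saddle point is regular. Furthermore, \(\Phi^{P_\delta}(\lambda)\le\Phi_\loc(\lambda)+C\delta^{2/3}\).
\end{proposition}
\begin{proof}
Since \(\Om\) is Lipschitz, there is an outward transversal field \(X\in C_c^\infty(\Rn;\Rn)\) such that \(T_\tau=\mathrm{id}+\tau X\) satisfies \(\dist(T_\tau(\Rn\setminus\Om),\Om)\ge3\tau\) for small \(\tau>0\). For \(|h|\le\tau\), let \(T\) be one of the maps \(T_\tau(\cdot+h)\) and \(T_\tau-h\). Then \(\Om\subset T(\Om)\) and \(\|T-\mathrm{id}\|_{C^1}\le C\tau\).

For \(\kappa\in\K\) put \(\kappa_T=(\kappa\circ T^{-1})|_\Om\). If \(v\in W^{1,p}_0(\Om)\), then \(v\circ T\in W^{1,p}_0(\Om)\) and \(\|v\circ T-v\|_{L^p}\le C\tau\|\nabla v\|_{L^p}\). We have \(R(\kappa_T)\le R(\kappa)+C\tau\); for \(P_\delta\), use the competitor \(k\circ T^{-1}\) and \(|T(\Om)\setminus\Om|\le C\tau\). A change of variables therefore gives
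\begin{equation}\label{eq:dilate}
\cL(\kappa_T,v)\le\cL(\kappa,v\circ T)+C\tau(1+\|\nabla v\|_{L^p}^p).
\end{equation}

All states are bounded in \(W^{1,p}_0(\Om)\). At a saddle point, the state equation and~\eqref{eq:dilate} yield
\[
\int\kappa\,\beta(\nabla(u\circ T),\nabla u)=\cL(\kappa,u)-\cL(\kappa,u\circ T)\le\cL(\kappa,u)-\cL(\kappa_T,u)+C\tau\le C\tau.
\]
Thus \(W(\nabla(u\circ T_\tau))\) and its translate by \(h\) are both within \(C\tau^{1/2}\) of \(W(\nabla u)\) in \(L^2(\Rn)\). Taking \(\tau=|h|\) gives the first inequality in~\eqref{eq:regular}. The second follows because \(u\circ T_\tau\) vanishes on \(S_\tau\). For \(|h|\) and \(r\) bounded away from zero both are trivial.

Now let \(\kappa^*\) attain \(\Phi_\loc(\lambda)\). Inequality~\eqref{eq:dilate}, with \(R=0\) and \(v\) the state of \(\kappa^*_T\), shows that \(\kappa^*_T\) is optimal up to \(C\tau\). For \(T=T_\tau-h\) the functions \(\kappa^*\circ T^{-1}\) are the translates of \(\kappa^*\circ T_\tau^{-1}\). Let \(k'\) be a mollification of the latter at scale \(\tau\). By convexity \(k'|_\Om\) is optimal up to \(C\tau\). Moreover \(|\nabla k'|\le C/\tau\), and \(k'=a\) outside \(\Om\cup S_{C\tau}\). Hence \(P_\delta(k'|_\Om)\le C(\tau+\delta^2/\tau^2)\), and we take \(\tau=\delta^{2/3}\).
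\end{proof}

\section{Localization}\label{sec:loc}

\subsection{An upper estimate for the local problem}

\begin{proposition}\label{prop:upper}
Let \(u\) be the state of a saddle point with \(R=0\). For every \(\kappa\in\K\) and \(r\le\delta\),
\[
\ell(u)-E_r(\kappa;u)+\int_\Om\lambda\kappa\ge\Phi_\loc(\lambda)-Cr.
\]
In particular, \(\Phi_\loc(\lambda)\le\Phi_\delta(\lambda)+C\delta\).
\end{proposition}
\begin{proof}
Put \(F_0=|\nabla u|^p/p\), \(F_r=\frac1p\int|D_ru|^p\dd\nu\), and \(\Psi(y)=\max\{ay,by\}\). The function \(\Psi\) is convex, increasing and Lipschitz, and \(\Phi_\loc(\lambda)=\ell(u)-\int_\Om\Psi(F_0-\lambda)\). By~\eqref{eq:mean} and the symmetry \((x,s)\mapsto(x+rs,-s)\), we have \(E_r(\kappa;u)\le\int_{\Rn}\kappa F_r\). Also \(\int_{\Rn\setminus\Om}F_r\le C\int_{S_r}|\nabla u|^p\le Cr\). Hence
\[
E_r(\kappa;u)-\int_\Om\lambda\kappa\le\int_\Om\Psi(F_r-\lambda)+Cr.
\]
Extend \(\lambda\) to a compactly supported Lipschitz function, and put \(G=\Psi(F_0-\lambda)\). Outside \(\Om\) we have \(F_r\ge0=F_0\), so it suffices to prove
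\begin{equation}\label{eq:goal}
\int_{\Rn}\big[\Psi(F_r-\lambda)-G\big]\le Cr.
\end{equation}

For \(x\in Q\) let \(\mathcal R(x)=\int\beta(D_ru,\xi_Q\cdot s)\dd\nu\). By~\eqref{eq:exact} and Young's inequality,
\[
F_r=A(\xi_Q)\cdot(\eta_Q*\nabla u)-\tfrac1q|\xi_Q|^p+\mathcal R\le\eta_Q*F_0+\mathcal R\qquad\text{on }Q.
\]
By~\eqref{eq:equiv} we have \(\beta(\xi'\cdot s,\xi_Q\cdot s)\le C(1+|e_Q\cdot s|^{p-2})\beta(\xi',\xi_Q)\), and this weight is \(\nu\)-integrable. Since \(D_ru(x,s)\) is the mean of \(\nabla u\cdot s\) over the segment \([x,x+rs]\), Jensen's inequality gives \(\int_Q\mathcal R\le Co_Q\). Applying Jensen's inequality to \(\Psi\), and using~\eqref{eq:osc} and \(\int_Q|\eta_Q*\lambda-\lambda|\le Cr^{n+1}\), we bound the left hand side of~\eqref{eq:goal} by
\[
Cr+\sum_Q\int_Q(\eta_Q*G-G).
\]
The kernels are even. We can therefore symmetrize the last sum over ordered pairs of cubes, and it equals
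\[
\frac12\sum_{Q\sim Q'}\int_Q\int_{Q'}(\eta_Q-\eta_{Q'})(x-y)[G(y)-G(x)]\dd y\dd x
\le\frac12\sum_{Q\sim Q'}\Delta_{QQ'}\int_{Q\cup Q'}|G-G_Q|,
\]
where \(G_Q=\Psi(|\xi_Q|^p/p-\lambda(x_Q))\) and \(x_Q\) is the centre of \(Q\). On \(Q\cup Q'\),
\[
|G-G_Q|\le C\big[\beta(\nabla u,\xi_Q)+|\xi_Q|^{p/2}\beta(\nabla u,\xi_Q)^{1/2}+r\big].
\]
By~\eqref{eq:turn} and~\eqref{eq:osc}, each summand is at most \(C(o_Q+o_{Q'}+r^{n+1})\). Only cubes in a fixed bounded set contribute, so~\eqref{eq:goal} follows. The last claim follows from~\eqref{eq:polar}.
\end{proof}

\subsection{A lower estimate for the local problem}

\begin{proposition}\label{prop:lower}
Let \(\kappa\in\K\) have a regular state \(u\), and let \(\theta>0\) be such that \(\kappa=b\) wherever \(|\nabla u|^p>\theta\). Then
\[
\ih_\delta(\kappa)\le\ih_\loc(\kappa)+C\delta+CC_m\,\theta\osc_\delta(\kappa).
\]
\end{proposition}
\begin{proof}
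By~\eqref{eq:polar} it suffices to bound \(\ell(v)-E_r(\kappa;v)\) for \(r\le\delta\) and \(v\in L^p(\Om)\). Let \(\{\chi_Q\}\) be a smooth partition of unity with \(\chi_Q\ge0\), \(\operatorname{supp}\chi_Q\subset2Q\), and \(|\nabla\chi_Q|\le C/r\). Put \(\sigma=\kappa A(\nabla u)\) and
\[
\tilde v=\sum_Q\chi_Q\,(\eta_Q*v),\qquad \cB=\sum_Q\int\chi_Q\int\beta(D_rv,\xi_Q\cdot s)\dd\nu\dd x.
\]
The triangle inequality for \(\beta\), with the intermediate point \(\nabla u(x)\cdot s\), together with~\eqref{eq:betaavg} and~\eqref{eq:osc}, gives
\begin{equation}\label{eq:BQ}
\sum_Q\cB_Q\le C(\cB+r).
\end{equation}

\emph{Step 1: the nonlocal energy.}
Let \(\vartheta(x,s)\in[a/b,1]\) be the ratio of \(m(\kappa(x),\kappa(x+rs))\) to the arithmetic mean of its arguments. By symmetry, \(E_r(\kappa;v)=\frac1p\iint\vartheta\kappa(x)|D_rv|^p\dd\nu\dd x\). Write
\[
\tfrac1p|D_rv|^p=L_Q+\beta(D_rv,\xi_Q\cdot s),\qquad L_Q=A(\xi_Q\cdot s)D_rv-\tfrac1q|\xi_Q\cdot s|^p.
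\]
Young's inequality gives \(L_Q\le\epsilon\beta(D_rv,\xi_Q\cdot s)+C_\epsilon|\xi_Q|^p\). With \(\epsilon=a/(2b)\) it follows that
\[
\tfrac1p\vartheta\kappa|D_rv|^p\ge\kappa L_Q+c\beta(D_rv,\xi_Q\cdot s)-C(1-\vartheta)|\xi_Q|^p.
\]
Multiply by \(\chi_Q\), integrate, and sum. By~\eqref{eq:exact} and~\eqref{eq:osc},
\begin{equation}\label{eq:step1}
E_r(\kappa;v)\ge\sum_Q\int\chi_Q\kappa\big[\tfrac1p|\xi_Q|^p+A(\xi_Q)\cdot\nabla(\eta_Q*v_Q)\big]+c\cB-C(r+\Xi),
\end{equation}
where \(\Xi=\iint(1-\vartheta)|\nabla u(x)|^p\dd\nu\dd x\).

The points with \(\varrho\le\delta\) contribute at most \(C\delta\) to \(\Xi\). By~\eqref{eq:mean}, the remaining points with \(|\nabla u|^p\le2\theta\) contribute at most \(CC_m\theta\osc_\delta(\kappa)\). At all other points, \(\vartheta\ne1\) forces \(|\nabla u(x+rs)|^p\le\theta\), and hence \(|\nabla u(x)|^p\le C|W(\nabla u(x+rs))-W(\nabla u(x))|^2\). Thus~\eqref{eq:regular} gives
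\begin{equation}\label{eq:Xi}
\Xi\le C\delta+CC_m\theta\osc_\delta(\kappa).
\end{equation}

\emph{Step 2: the work of the local flux.}
Even probability kernels reproduce affine functions, and \(\sum_Q\nabla\chi_Q=0\). Therefore
\begin{equation}\label{eq:gradv}
\nabla\tilde v=\sum_Q\chi_Q[\xi_Q+\nabla(\eta_Q*v_Q)]+\rho,\qquad
\rho|_Q=\sum_{Q'\sim Q}\nabla\chi_{Q'}\,\big((\eta_{Q'}-\eta_Q)*v_Q\big).
\end{equation}
Apply Lemma~\ref{lem:poincare} with \(\pi=cr\nabla\eta_Q\), and then~\eqref{eq:young}, to get
\[
\int\chi_Q|A(\nabla u)-A(\xi_Q)||\nabla(\eta_Q*v_Q)|\le\epsilon\cB_Q+C_\epsilon o_Q.
\]
By~\eqref{eq:turn}, \(\Delta_{QQ'}|\sigma|\le C|A(\nabla u)-A(\xi_Q)|+C|A(\xi_{Q'})-A(\xi_Q)|\). The same argument with \(\pi=(\eta_{Q'}-\eta_Q)/\Delta_{QQ'}\), for \(\Delta_{QQ'}\neq0\), therefore gives
\[
\int_Q|\sigma||\rho|\le\epsilon\cB_Q+C_\epsilon\sum_{Q'\sim Q}o_{Q'}.
\]
Finally, \(\sigma\cdot\xi_Q-\frac1p\kappa|\xi_Q|^p\le\frac1q\kappa^{1-q}|\sigma|^q\). Combining these bounds with~\eqref{eq:compl}, \eqref{eq:BQ} and~\eqref{eq:step1}, and taking \(\epsilon\) small, we obtain
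\begin{equation}\label{eq:step2}
\int\sigma\cdot\nabla\tilde v-E_r(\kappa;v)\le\ih_\loc(\kappa)-c\cB+C(r+\Xi).
\end{equation}

\emph{Step 3: the source and the boundary.}
We have \(v-\tilde v=\sum_Q\chi_Q(v_Q-\eta_Q*v_Q)\). Apply Lemma~\ref{lem:poincare} to half the difference between the Dirac mass and \(\eta_Q\). With~\eqref{eq:doubling}, \eqref{eq:osc} and~\eqref{eq:BQ}, this gives
\begin{equation}\label{eq:source}
|\ell(v-\tilde v)|\le Cr(1+\cB)^{1/p}\le Cr(1+\cB).
\end{equation}
In the same way, \eqref{eq:gradv} and the second inequality in~\eqref{eq:regular} give \(\int_{S_{Cr}}|\nabla\tilde v|^p\le C(\cB+r)\).

Let \(\phi=(1-\varrho/r)_+\tilde v\). Then \(\tilde v-\phi\in W^{1,p}_0(\Om)\) is a test function for the state equation. Since \(\tilde v\) vanishes outside \(\Om\cup S_r\), inequality~\eqref{eq:fried} yields
\begin{align*}
\ell(\tilde v)-\int\sigma\cdot\nabla\tilde v&=\int_\Om(f\phi-\sigma\cdot\nabla\phi)
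\le C\big(r+\|\sigma\|_{L^q(S_r)}\big)\|\nabla\tilde v\|_{L^p(S_{Cr})}\\
&\le Cr^{1/q}(\cB+r)^{1/p}\le\epsilon\cB+C_\epsilon r.
\end{align*}
Add this to~\eqref{eq:step2} and~\eqref{eq:source}. For small \(\epsilon\) and \(\delta\) the terms containing \(\cB\) have a nonpositive sum, and~\eqref{eq:Xi} completes the proof.
\end{proof}

For rules other than the arithmetic one we need nearly optimal designs of small oscillation. The following statement is proved in Section~\ref{sec:slow}.

\begin{proposition}\label{prop:slow}
Let \(f\in C_c^\infty(\Om)\), and let \(\lambda\in[\delta,\Lambda]\) be constant. Put \(\varepsilon(\delta)=\delta\) if \(f\ge0\) or \(\partial\Om\in C^2\), and \(\varepsilon(\delta)=\delta|\log\delta|\) otherwise. There is \(\kappa\in\K\) with a regular state \(u\), such that \(\kappa=b\) wherever \(|\nabla u|^p>2p\lambda\), and
\[
\ih_\loc(\kappa)+\lambda\int_\Om\kappa\le\Phi_\loc(\lambda)+C\varepsilon(\delta),\qquad\lambda\osc_\delta(\kappa)\le C\varepsilon(\delta).
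\]
The constants are independent of \(\lambda\), and depend on \(f\) only through its \(L^q\) and \(L^2\) norms.
\end{proposition}

\subsection{Rates and \(\Gamma\)-convergence}

\begin{theorem}\label{thm:main}
Let \(\varepsilon(\delta)\) be as in~\eqref{eq:table}. For all small \(\delta>0\),
\[
-C\delta\le d_\delta(g)-d_\loc(g)\le C\varepsilon(\delta).
\]
\end{theorem}
\begin{proof}
By~\eqref{eq:lagr}, it suffices to prove the same bounds for \(\Phi_\delta(\lambda)-\Phi_\loc(\lambda)\), where \(\lambda=g+s\) and \(0\le s\le\Lambda\). The left inequality is Proposition~\ref{prop:upper}.

In case (A) take a saddle point with \(R=0\), and in case (D) take one with \(R=P_\delta\). Minimality of \(\cL(\cdot,u)\) forces \(\kappa=b\) wherever \(|\nabla u|^p>\theta:=p(\|\lambda\|_{L^\infty}+b)\), and \(u\) is regular by Proposition~\ref{prop:savare}. In case (A) we have \(C_m=0\), and Proposition~\ref{prop:lower} gives the claim. In case (D), Proposition~\ref{prop:savare} shows that \(\kappa\) is optimal up to \(C\delta^{2/3}\) and that \(P_\delta(\kappa)\le C\delta^{2/3}\). Proposition~\ref{prop:lower} again gives the claim.

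In cases (B) and (C) the function \(\lambda\) is constant. Replacing it by \(\max\{\lambda,\delta\}\) changes both \(\Phi_\delta\) and \(\Phi_\loc\) by at most \(C\delta\). Both are also continuous in \(f\in L^q(\Om)\). We may therefore assume that \(f\in C_c^\infty(\Om)\), keeping the norms bounded and, where relevant, \(f\ge0\). Now combine Propositions~\ref{prop:slow} and~\ref{prop:lower}.
\end{proof}

\begin{corollary}\label{cor:main}
The following statements hold for every averaging rule.
\begin{enumerate}
\item \(\ih_\delta\) \(\Gamma\)-converges to \(\ih_\loc\) on \(\kadm\) with its weak\(^*\) topology.
\item If \(u_\delta\) and \(u^*\) are the states of optimal designs for \(d_\delta(0)\) and \(d_\loc(0)\), then
\[
\|\grad(u_\delta-u^*)\|_{L^p}\le C\varepsilon(\delta)^{1/\max\{2,p\}}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
1. The set \(\kadm\) is compact and metrizable. Every sequence \(\delta_j\to0\) therefore has a subsequence along which \(\ih_{\delta_j}\) \(\Gamma\)-converges to a convex lower semicontinuous function \(\jmath\), see~\cite{DM}. By the convergence of minima and Theorem~\ref{thm:main}, \(\min_\kadm(\jmath+\int g\kappa)=d_\loc(g)\) for Lipschitz \(g\). By density this holds for all \(g\in L^1(\Om)\). The Fenchel--Moreau theorem gives \(\jmath=\ih_\loc\).

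2. Let \(s\) attain the maximum in~\eqref{eq:lagr} for the local problem. An optimal local design and \(u^*\) form a saddle point for \(\lambda=s\) and \(R=0\). Let \(\kappa_\delta\in\kadm\) be the optimal nonlocal design. Proposition~\ref{prop:upper} gives \(\ell(u^*)-\frac1p\iint\ddot\kappa_\delta|\grad u^*|^p\ge d_\loc(0)-C\delta\). The nonlocal state equation then yields
\[
\iint\ddot\kappa_\delta\,\beta(\grad u^*,\grad u_\delta)\le d_\delta(0)-d_\loc(0)+C\delta\le C\varepsilon(\delta).
\]
The claim follows from~\eqref{eq:equiv} and, if \(p<2\), from H\"older's inequality.
\end{proof}

\subsection{Optimality of the order \(\delta\)}

The local problem does not involve the exterior constant \(\kappa_0\). The nonlocal one depends on it at first order.

\begin{proposition}\label{prop:sharp}
Assume that \(\int_\Om f\ne0\), that \(m\) has positive partial derivatives on \([a,b]^2\), and that \(\int|z|\omega_\delta^p(z)\dd z\le C\delta^{1-p}\). Then \(d_\delta(0)-d_\loc(0)=o(\delta)\) holds for at most one \(\kappa_0\in[a,b]\).
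\end{proposition}

The assumptions on \(m\) and \(\omega_\delta\) hold for the power means and for the kernels \(c_{\delta,\alpha}|z|^\alpha\mathbf 1_{\{|z|<\delta\}}\) with \(\alpha>-(n+1)/p\).

\begin{proof}
Let \(\kappa_0<\kappa_0'\), and let \(\kappa\) and \(\ddot\sigma\) be an optimal design and its flux for \(\kappa_0\). Let \(\mathcal X\) be the set of bonds with exactly one end in \(\Om\). Since \(|\Om\,\triangle\,(\Om+z)|\le C|z|\), we have \(\|\grad\mathbf 1_\Om\|_{L^p}^p\le C\delta^{1-p}\). Testing the flux constraint with \(\mathbf 1_\Om\) gives \(|\int f|\le C\delta^{-1/q}\|\ddot\sigma\|_{L^q(\mathcal X)}\), and so \(\iint_{\mathcal X}|\ddot\sigma|^q\ge c\delta\).

The same design and flux are feasible for \(\kappa_0'\). Passing to \(\kappa_0'\) decreases \(\ddot\kappa^{1-q}\) by at least \(c(\kappa_0'-\kappa_0)\) on \(\mathcal X\), and increases it nowhere. The two optimal values thus differ by at least \(c(\kappa_0'-\kappa_0)\delta\).
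\end{proof}

\section{Slowly varying nearly optimal designs}\label{sec:slow}

We now prove Proposition~\ref{prop:slow}. In each case \((\kappa,u)\) will be a saddle point from Section~\ref{sec:control}, so that \(u\) is regular. We divide \(u\) by \((p\lambda)^{1/p}\) and \(f\) by \((p\lambda)^{1/q}\), and keep the notation. Put \(t=|\nabla u|\) and \(\sigma=\kappa A(\nabla u)\). Then \(-\Div\sigma=f\), the inequalities~\eqref{eq:regular} hold with \(C/\lambda\) in place of \(C\), and
\begin{equation}\label{eq:scaled}
\int t^p+\int|f|t+\lambda\int f^2\le C/\lambda.
\end{equation}
We use \(\delta\le\lambda\le\Lambda\) without comment. Let \(\Pi\) be the projection of \(\R\) onto \([a,b]\).

Let \(\chi\) be the continuous function that vanishes on \([0,1/8]\), is affine on \([1/8,1/4]\), and equals \(\min\{t,4\}\) for \(t\ge1/4\). Put \(e=\nabla u/t\) and \(Y=\chi(t)e\), with \(Y=0\) where \(t=0\).

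Suppose that \(u\in W^{2,2}_\loc\) on an open set where \(t>0\). In an orthonormal frame beginning with \(e\), we have \(\nabla[A(\nabla u)]=M\nabla^2u\) and \(\nabla Y=M'\nabla^2u\), where
\[
M=t^{p-2}\operatorname{diag}(p-1,1,\dots,1),\qquad M'=\operatorname{diag}(\chi',\chi/t,\dots,\chi/t).
\]
The entries of \(M'\) lie in \([0,C/t]\) and vanish for \(t<1/8\). Hence
\begin{equation}\label{eq:coerc}
\tr\big(\nabla[A(\nabla u)]\nabla Y\big)=\sum_{i,j}M_{ii}M'_{jj}(\partial_{ij}u)^2\ge c(1+t^{p-1})|\nabla Y|^2.
\end{equation}
For both penalties below, the set \(\Gamma=\{a<\kappa<b\}\) is contained in \(\{1/2<t<2\}\), where \(Y=\nabla u\). Since \(\nabla\kappa=0\) almost everywhere off \(\Gamma\), it follows that
\begin{equation}\label{eq:trace}
\tr(\nabla\sigma\nabla Y)\ge c(1+t^{p-1})|\nabla Y|^2+\tfrac1p\nabla\kappa\cdot\nabla(t^p).
\end{equation}

\subsection{Analysis for Lipschitz domains}

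Take \(R=\frac{\lambda}{2b}P_\delta\). Let \(k\) be the minimizer in \(P_\delta(\kappa)\), and put \(w=\kappa-k=-\delta^2\Delta k\). Then \(k=G_\delta*\kappa\), where \(G_\delta=\delta^{-n}G_1(\cdot/\delta)\) and \(G_1\) is the Bessel kernel. We have \(\int(G_1+|\nabla G_1|)(1+|h|)\dd h<\infty\). In particular \(|w|+\delta|\nabla k|\le C\), and \(k-a\in W^{2,s}(\Rn)\) for all \(1<s<\infty\). Minimality of \(\cL(\cdot,u)\) reads
\begin{equation}\label{eq:proj}
\kappa=\Pi\big(k+2b(t^p-1)\big).
\end{equation}
Thus \(\kappa=a\) where \(t^p\le1/2\), \(\kappa=b\) where \(t^p\ge3/2\), and \(w=2b(t^p-1)\) on \(\Gamma\).

By~\eqref{eq:proj}, \(u\) solves an equation of \(p\)-Laplace type with a bounded right hand side. Its coefficient lies in \([a,b]\), is Lipschitz in \((x,t)\), is nondecreasing in \(t\), and is constant for \(t\ge2\). For such equations \(u\in C^{1,\alpha}_\loc(\Om)\), see~\cite{Tol,Lie}; the estimates depend only on the structure constants, so \(\Pi\) may first be smoothed. On the open set \(\{t>0\}\) the equation is locally uniformly elliptic, and difference quotients give \(u\in W^{2,2}_\loc\) there. Consequently \(\kappa,w,Y\in W^{1,2}_\loc(\Om)\). This regularity is used only to justify the computations.

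Define
\begin{gather*}
\cM=(1+t^{p-1})|\nabla Y|^2+|\nabla w|^2+\delta^{-2}w^2,\qquad
\psi=\min\{1,(\varrho/\delta-1)_+\},\\
N=\{t\notin[1/4,4]\}\cup S_{2\delta},\qquad \tilde t=t+\delta^{-1}|u|\mathbf 1_{S_{2\delta}}.
\end{gather*}
The exceptional set \(N\) contains \(\Rn\setminus\Om\). Off \(N\) we have \(\psi=1\), \(Y=\nabla u\), and \(\tilde t\le4\). On \(\Gamma\) the state equation reads \(t^{p-2}\nabla u\cdot\nabla\kappa=-f-\kappa\Div A(\nabla u)\). Therefore, almost everywhere in \(\Om\),
\begin{equation}\label{eq:long}
|\nabla u\cdot\nabla\kappa|\le C(|f|+|\nabla Y|),\qquad|Y\cdot\nabla k|^2\le C(f^2+\cM).
\end{equation}

\begin{lemma}\label{lem:except}
We have
\[
\int_{S_{2\delta}}(1+\tilde t^p)+\int_N(1+\tilde t^p)(|w|+\delta|\nabla k|)\le C\delta/\lambda.
\]
\end{lemma}
\begin{proof}
The integrals over \(S_{2\delta}\) are controlled by~\eqref{eq:fried} and~\eqref{eq:regular}. If \(t(x)\notin[1/4,4]\) and \(\kappa(x+h)\ne\kappa(x)\), then~\eqref{eq:proj} shows that \(1+t(x)^p\le C|W(\nabla u(x+h))-W(\nabla u(x))|^2\). Moreover,
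\[
|w(x)|+\delta|\nabla k(x)|\le\int(G_\delta+\delta|\nabla G_\delta|)(h)\,|\kappa(x+h)-\kappa(x)|\dd h.
\]
Multiply by \(1+t(x)^p\), integrate over \(\{t\notin[1/4,4]\}\), and apply~\eqref{eq:regular}.
\end{proof}

\begin{lemma}\label{lem:weighted}
The following statements hold.
\begin{enumerate}
\item \(\delta\int\psi^2\cM\le C/\lambda\) and \(\int_{\Rn}w^2\le C\delta/\lambda\).
\item \(\int\psi^2\min\{\varrho,\lambda\}\cM\le C|\log\delta|/\lambda\).
\item If \(f\ge0\), then \(u\ge0\) and \(\int\psi^2\min\{u,\lambda\}\cM\le C/\lambda\).
\end{enumerate}
\end{lemma}
\begin{proof}
If \(f\ge0\), testing with the negative part of \(u\) shows that \(u\ge0\). Let \(z\) be one of the three weights \(\delta\), \(\min\{\varrho,\lambda\}\), \(\min\{u,\lambda\}\), and put \(\zeta=\psi^2z\). The field \(\zeta Y\) has compact support in \(\{t>0\}\). Integrating by parts twice gives
\begin{equation}\label{eq:identity}
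\int\zeta\tr(\nabla\sigma\nabla Y)=\int\zeta\Div\sigma\Div Y+\int\nabla\zeta\cdot Z,\qquad Z=Y\Div\sigma-(Y\cdot\nabla)\sigma.
\end{equation}
Both \(Z\) and \(\sigma\Div Y-(\sigma\cdot\nabla)Y\) are equal to \(\chi|\sigma|(e\Div e-(e\cdot\nabla)e)\). Hence \(|Z|\le Ct^{p-1}|\nabla Y|\). Next, \(\nabla\kappa\cdot\nabla(t^p)=\nabla\kappa\cdot\nabla w/(2b)\), and since \(\kappa=w+k\),
\[
\int\zeta\nabla\kappa\cdot\nabla w=\int\zeta(|\nabla w|^2+\delta^{-2}w^2)-\int w\nabla\zeta\cdot\nabla k.
\]
Insert this and~\eqref{eq:trace} into~\eqref{eq:identity}. Apply Young's inequality to \(\zeta f\Div Y\) and to the terms containing \(\nabla\psi\). The resulting errors are at most
\[
C\int zf^2+C\delta^{-2}\int_{\Om\cap S_{2\delta}}z(1+t^{p-1}).
\]
Since \(z\le\lambda\) everywhere and \(z\le C\delta(1+\tilde t)\) on \(S_{2\delta}\), this is at most \(C/\lambda\), by~\eqref{eq:scaled} and Lemma~\ref{lem:except}. We arrive at
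\begin{equation}\label{eq:master}
c\int\psi^2z\cM\le\frac C\lambda+\int\psi^2\,\nabla z\cdot\Big(Z+\frac{w\nabla k}{2bp}\Big).
\end{equation}

1. For \(z=\delta\) the last integral vanishes, which proves the first bound. The second follows from the first off \(N\), and from Lemma~\ref{lem:except} on \(N\).

2. For \(z=\min\{\varrho,\lambda\}\) we have \(|\nabla z|\le\mathbf 1_{\{\varrho<\lambda\}}\). By Young's inequality the last integral is at most
\[
\epsilon\int\psi^2z\cM+C_\epsilon\int_{\{\varrho>\delta\}}\frac{1+t^p}{\varrho}.
\]
By the second inequality in~\eqref{eq:regular}, each dyadic layer of \(\varrho\) contributes at most \(C/\lambda\) to the integral on the right. There are \(O(|\log\delta|)\) layers.

3. Now \(\nabla z=\mathbf 1_{\{u<\lambda\}}\nabla u\). By Lemma~\ref{lem:except}, \eqref{eq:long} and point~1,
\[
\int\psi^2|w||\nabla u\cdot\nabla k|\le\frac C\lambda+C\int_{\Rn\setminus N}\big[\delta^{-1}w^2+\delta(f^2+\cM)\big]\le\frac C\lambda.
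\]
For the term containing \(Z\), let \(H=\log(\kappa/a)+(p-1)\int_0^t\chi\), so that \(0\le H\le Ct\). From \(|\sigma|=\kappa t^{p-1}\), and from \(t\chi=t^2\) on \(\Gamma\), we get
\[
\nabla u\cdot Z=-t\chi f-t\chi\,\sigma\cdot\nabla\log|\sigma|
=-t\chi f-(t^2-1)\sigma\cdot\nabla\log\kappa-\sigma\cdot\nabla H.
\]
The first term on the right contributes at most \(C/\lambda\), by~\eqref{eq:scaled}. On \(\Gamma\) we have \(|t^2-1|\le C|w|\), so the second term is bounded by \(C|w|(|f|+|\nabla Y|)\). By point~1 it also contributes at most \(C/\lambda\).

For the third term, let \(\vartheta:\R\to[0,1]\) be smooth and nonincreasing. Testing the state equation with \(\psi^2\vartheta(u)H\) gives
\begin{align*}
-\int\psi^2\vartheta(u)\,\sigma\cdot\nabla H
&=\int\psi^2\vartheta'(u)H\kappa t^p+2\int\psi\vartheta(u)H\,\sigma\cdot\nabla\psi-\int\psi^2\vartheta(u)Hf\\
&\le C\delta^{-1}\int_{S_{2\delta}}t^p+C\int|f|t\le\frac C\lambda,
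\end{align*}
because the first integral on the right is nonpositive. Let \(\vartheta\to\mathbf 1_{(-\infty,\lambda)}\) pointwise and return to~\eqref{eq:master}.
\end{proof}

The sign of \(f\) matters in the last step. With the weight \(\min\{|u|,\lambda\}\), a term of the wrong sign would appear on the nodal set of \(u\).

\begin{proposition}\label{prop:penalty}
We have \(\lambda P_\delta(\kappa)\le C\delta|\log\delta|\). If \(f\ge0\), then \(\lambda P_\delta(\kappa)\le C\delta\).
\end{proposition}
\begin{proof}
Integration by parts gives \(2P_\delta(\kappa)=\int(\kappa-a)w\le b\int|w|\). With \(z=\min\{\varrho,\lambda\}\), Lemmas~\ref{lem:except} and~\ref{lem:weighted} yield
\[
\int|w|\le\frac{C\delta}\lambda+\delta\Big(\int\psi^2z\cM\Big)^{1/2}\Big(\int_{\{\varrho>\delta\}}z^{-1}\Big)^{1/2}\le\frac{C\delta|\log\delta|}{\lambda}.
\]
This proves the first claim.

Now let \(f\ge0\) and \(\zeta=\psi^2\min\{u,\lambda\}\). Then \(|\nabla\zeta|\le2\tilde t\) and \(\int\zeta(f^2+\cM)\le C/\lambda\). Put
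\[
I=\delta\int_{\Rn}|\nabla k|^2<\infty,\qquad J=\delta^2\int\zeta|\nabla k|^4.
\]
Since \(2P_\delta(\kappa)=\int w^2+\delta I\), it suffices to show that \(I\le C/\lambda\). Lemma~\ref{lem:except} gives
\begin{equation}\label{eq:onN}
\delta\int_N(1+\tilde t)|\nabla k|^2\le C/\lambda.
\end{equation}

\emph{Estimate for \(J\).}
Integration by parts gives \(J=-\delta^2\int k\Div(\zeta|\nabla k|^2\nabla k)\), and also
\[
\int\zeta\big(|\nabla^2k|^2-|\Delta k|^2\big)=\int\nabla\zeta\cdot(\Delta k\,\nabla k-\nabla^2k\,\nabla k).
\]
Using Young's inequality, the bounds \(k\le b\) and \(\delta|\nabla k|\le C\), and~\eqref{eq:onN}, we find
\begin{align*}
J&\le C\delta^2\int\zeta|\nabla^2k|^2+C\delta\int\tilde t|\nabla k|^2\\
&\le C\int\zeta\cM+C\delta^2\int\tilde t|\nabla k||\nabla^2k|+C(I+1/\lambda).
\end{align*}
For \(2\le s<\infty\), the Calder\'on--Zygmund inequality and the boundedness of \(w\) give \(\int|\delta^2\nabla^2k|^s\le C\int|w|^s\le C\delta/\lambda\). Off \(N\), the middle term is therefore at most \(CI+C\delta^{-1}\int|\delta^2\nabla^2k|^2\le C(I+1/\lambda)\). On \(N\), take \(p_0=\min\{p,2\}\) and its conjugate exponent \(q_0\ge2\). The middle term is then at most
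\[
C\delta^{-1}\int_N(\tilde t\,\delta|\nabla k|)^{p_0}+C\delta^{-1}\int|\delta^2\nabla^2k|^{q_0}\le C/\lambda,
\]
by Lemma~\ref{lem:except}. Hence
\begin{equation}\label{eq:J}
J\le C(I+1/\lambda).
\end{equation}

\emph{Estimate for \(I\).}
For the compactly supported field \(X=\zeta Y\), Rellich's identity reads
\[
\int\Div X|\nabla k|^2=2\int(X\cdot\nabla k)\Delta k+2\int\sum_{i,j}\partial_jX_i\,\partial_ik\,\partial_jk.
\]
Consequently,
\begin{align*}
\delta\int(Y\cdot\nabla\zeta)|\nabla k|^2\le{}&2\delta^{-1}\int\zeta|Y\cdot\nabla k||w|+2\delta\int|Y\cdot\nabla k||\nabla\zeta\cdot\nabla k|\\
&+C\delta\int\zeta|\nabla Y||\nabla k|^2.
\end{align*}
By~\eqref{eq:long}, the first term on the right is at most \(C\int\zeta(f^2+\cM)\le C/\lambda\). Off \(N\) we have \(\nabla\zeta=\mathbf 1_{\{u<\lambda\}}Y\). The second term is therefore at most \(C/\lambda\), by~\eqref{eq:onN}, \eqref{eq:long} and point~1 of Lemma~\ref{lem:weighted}. The third is at most \(C(J/\lambda)^{1/2}\), by the Cauchy--Schwarz inequality.

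On the left, the contribution of \(N\) is controlled by~\eqref{eq:onN}, while \(Y\cdot\nabla\zeta\ge\frac1{16}\mathbf 1_{\{u<\lambda\}}\) off \(N\). On the remaining set \(\{u\ge\lambda\}\setminus N\) we have \(\zeta=\lambda\), so its contribution to \(I\) is at most \((|\Om|J/\lambda)^{1/2}\). Altogether,
\[
I\le C/\lambda+C(J/\lambda)^{1/2}.
\]
Together with~\eqref{eq:J}, this gives \(I\le C/\lambda\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slow} for Lipschitz domains]
Return to the original variables, and let \(\varepsilon(\delta)\) be the bound supplied by Proposition~\ref{prop:penalty}. By~\eqref{eq:proj} and \(\osc_\delta\le CP_\delta\), only near optimality remains to be shown.

Fix \(\lambda\) and \(\gamma=\lambda/(2b)\). Let \(\delta_j=2^{-j}\delta\), and let \(\kappa_j\) be the design of a saddle point for \(R=\gamma P_{\delta_j}\), with saddle value \(\Phi_j\). Since \(P_{\delta_{j-1}}\le4P_{\delta_j}\) and \(\delta_j\le\lambda\), Proposition~\ref{prop:penalty} gives
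\[
\Phi_{j-1}\le\Phi_j+3\gamma P_{\delta_j}(\kappa_j)\le\Phi_j+C\varepsilon(\delta_j).
\]
For each fixed design \(P_{\delta_j}\to0\), so \(\Phi_j\to\Phi_\loc(\lambda)\). Summation over \(j\ge1\) yields \(\Phi_0\le\Phi_\loc(\lambda)+C\varepsilon(\delta)\), which is the required bound.
\end{proof}

\subsection{Analysis for \(C^2\) domains}

\begin{proof}[Proof of Proposition~\ref{prop:slow} for \(\partial\Om\in C^2\)]
Take \(R(\kappa)=\frac{\delta}{4b}\int_\Om(\kappa-a)^2\le C\delta\). Then \(\kappa\) is optimal up to \(C\delta\). In the rescaled variables,
\[
\kappa=\Pi\Big(a+\frac{2b\lambda}{\delta}(t^p-1)\Big).
\]
Thus \(\kappa=a\) for \(t\le1\), \(\kappa=b\) for \(t^p\ge3/2\), and \(\nabla\kappa\cdot\nabla(t^p)=\frac{\delta}{2b\lambda}|\nabla\kappa|^2\). By the boundary version~\cite{Lie} of the regularity theorem used above, \(u\in C^1(\overline\Om)\). Difference quotients show that \(u\) is \(W^{2,2}\), up to the boundary, near every point where \(t>0\).

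For \(X,Y\in W^{1,2}(\Om;\Rn)\) with vanishing tangential traces, the polarized form of~\cite[Theorem~3.1.1.1]{Gri} gives
\[
\Big|\int_\Om\tr(\nabla X\nabla Y)-\Div X\Div Y\Big|\le C\int_{\partial\Om}|X||Y|.
\]
Apply this with \(X\) equal to \(\sigma\) times a smooth function of \(t\), with values in \([0,1]\), that vanishes near zero and equals one for \(t\ge1/16\). The boundary integral is at most \(C\int_{\partial\Om}t^p\). This is at most \(C/\lambda\), by the continuity of \(t\) and the second inequality in~\eqref{eq:regular}. Now~\eqref{eq:trace}, Young's inequality and~\eqref{eq:scaled} give
\[
\frac\delta\lambda\int_\Om|\nabla\kappa|^2\le C\int f^2+\frac C\lambda\le\frac{C}{\lambda^2}.
\]
Hence \(\lambda\osc_\delta(\kappa)\le\lambda\delta^2\int_\Om|\nabla\kappa|^2\le C\delta\).
\end{proof}

\end{document}
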